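\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{Folded DHOST Bounce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct geodesically complete bounces that have no ghost, no gradient instability and no superluminal mode, and that keep these properties in the presence of matter and small anisotropy. The theory is Einstein gravity with a kinetically braided scalar whose Lagrangian has two sheets joined at a smooth fold. It is equivalent to a single-valued Degenerate Higher-Order Scalar-Tensor (DHOST) theory with universally coupled matter. Gravitons, photons and canonical matter scalars are exactly luminal on every background, and we obtain the remaining sound speed in closed form. For one fixed Lagrangian we prove $2/11<c_s<1$ at all times, for any amount of dust and radiation and for explicit ranges of massless scalar matter and shear. Another Lagrangian reproduces the Friedmann equation of loop quantum cosmology with $c_s^2=w+1/3$. We also prove that quadratic class Ia DHOST theories with minimal matter coupling cannot achieve this: each of their stable complete cosmologies is spoiled by an arbitrarily weak background of either a scalar or Maxwell fields.
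\end{abstract}

\section{Introduction}
\label{sec:intro}

Inflation explains the initial conditions of the hot big bang, but inflating spacetimes are generally incomplete to the past \cite{BGV}. Bounce cosmology replaces the initial singularity by a regular passage from contraction to expansion \cite{review}. The contraction is often taken to be ekpyrotic \cite{ekp}. The bounce itself has been modelled by loop quantum cosmology (LQC) \cite{LQC}, by mimetic gravity with limiting curvature \cite{CM,LLNW}, and by scalars with kinetic gravity braiding \cite{KGB,Qiu,Gbounce,CEB}.

The main difficulty is the behaviour of perturbations. The simplest mimetic models have ghost or gradient instabilities \cite{FGH}, and the known remedies add further higher-derivative couplings \cite{GHF}. In Horndeski theory a no-go theorem forbids a stable complete history \cite{LMR,Kob}, unless one accepts features such as a Planck mass that vanishes in the past \cite{APR}. Operators beyond Horndeski evade the theorem \cite{EFT1,EFT2,CaiPiao,Kolevatov,YePiao}. Within DHOST theories \cite{LN}, Ilyas, Zhu, Zheng, Cai and Saridakis \cite{source} used such operators to remove the gradient instability of the bounce of \cite{CEB}. They checked stability numerically on particular trajectories, and their modes are superluminal near the bounce.

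Superluminality obstructs a conventional Lorentz-invariant completion \cite{Adams}, and it tends to return when matter is added \cite{Matter}. Mironov, Rubakov and Volkova found a subluminal bounce beyond Horndeski \cite{MRV1}. They then showed that a slowly rolling extra scalar makes a class Ia DHOST theory superluminal, except in one exceptional subclass, and asked whether that subclass remains consistent on other backgrounds \cite{MRV2}. An et al.\ built a stable, non-superluminal two-field bounce in this subclass \cite{An1,An2}, which is the strongest DHOST result known to us. Other constructions change the field content. Cuscuton bounces use a non-dynamical scalar \cite{cusc,AG}. Nilsson's recent bounce \cite{Nilsson} is stable and subluminal with a canonical matter scalar, but it uses a Proca field and tends at both ends to de Sitter space at the scale of the bounce.

In this work we obtain bounces with one gravitational scalar mode, a constant Planck mass and general relativistic asymptotics, for which the absence of superluminality is robust. It holds for whole families of solutions of a fixed Lagrangian (Theorems \ref{th:1} and \ref{th:2}). It also persists on nearby anisotropic and inhomogeneous backgrounds with scalars, gauge fields and fluids (Proposition \ref{pr:open}). Theorem \ref{th:nogo} shows that no minimally coupled class Ia model has the latter property, including the exceptional subclass. All results are analytic.

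Several ingredients are borrowed. Constraining the kinetic term with a multiplier, and coupling an auxiliary field to $\Box\phi$, are familiar from \cite{LSV,MV}. Multivalued functions occur in the mimetic bounces \cite{CM,LLNW}. Discontinuities of the function used in the no-go argument were discussed in \cite{BCS}, and it is known that stable bounces beyond Horndeski are related to Horndeski theory by a singular transformation \cite{MVolk}. The new step is to let the kinetic term pass through a maximum as a function of the auxiliary field. A divergence excluded by the no-go theorem then becomes a regular point of the theory, in the Einstein frame itself.

Section \ref{sec:action} gives the action. Section \ref{sec:general} treats the background and the perturbations, and Section \ref{sec:examples} proves stability in three cases. Section \ref{sec:super} concerns superluminality on nearby backgrounds, and Section \ref{sec:concl} concludes. Two calculations are placed in the appendices.

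We set $8\pi G=1$ and use the signature $(-,+,+,+)$. We write $\phi_\mu=\nabla_\mu\phi$, $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$ and $X=-\frac12\phi^\mu\phi_\mu$. Dots denote derivatives with respect to cosmic time, and primes derivatives with respect to the field $\psi$. The subscript $B$ marks the bounce. ``Stable'' means free of ghost and gradient instabilities.

\section{Generic action of the folded bounce}
\label{sec:action}

Let $U(\psi)$ be smooth and positive on an open interval. Consider
\begin{equation}
\label{action}
S=\int d^4x\sqrt{-g}\,\Big[\frac R2+U(\psi)+\lambda\big(X-U(\psi)\big)+\psi^\mu\phi_\mu\Big]+S_m[g].
\end{equation}
Matter consists of canonical scalars, gauge fields and barotropic perfect fluids with sound speed in $[0,1]$. It is minimally coupled to $g$ and does not couple to $\phi$, $\psi$ or $\lambda$. The field equations are
\begin{align}
X&=U, \label{e1}\\
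\Box\phi&=(1-\lambda)U', \label{e2}\\
\Box\psi&=\nabla_\mu(\lambda\phi^\mu), \label{e3}\\
G_{\mu\nu}&=\lambda\phi_\mu\phi_\nu-2\phi_{(\mu}\psi_{\nu)}+(U+W)g_{\mu\nu}+T^m_{\mu\nu},
\qquad W\equiv\psi^\mu\phi_\mu . \label{e4}
\end{align}

Where $U'\neq0$, equation \eqref{e1} gives $\psi=\psi(X)$. The scalar Lagrangian is then $X-\psi(X)\Box\phi$, a kinetic gravity braiding model \cite{KGB}. If $U$ has a maximum, two such models meet there and $d\psi/dX$ diverges. We call this point the \emph{fold}. The action \eqref{action} and its field equations are smooth at the fold.

Both sheets and the fold together form one DHOST theory. To see this, trade $(g_{\mu\nu},\psi)$ for $\tilde g_{\mu\nu}=Xe^{-\psi}g_{\mu\nu}$ and $X$. For $X>0$ this change of variables is invertible: if $\tilde X$ is the kinetic term built from $\tilde g$, then $\psi=\ln\tilde X$ and $g_{\mu\nu}=(\tilde X/X)\tilde g_{\mu\nu}$. The multiplier now fixes the independent variable $X$ algebraically, so that
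\begin{equation}
g_{\mu\nu}=f(\tilde X)\,\tilde g_{\mu\nu},\qquad f=\frac{\tilde X}{U(\ln\tilde X)} .
\end{equation}
Up to boundary terms, with all contractions and derivatives taken with $\tilde g$,
\begin{equation}
\label{dhost}
S=\int d^4x\sqrt{-\tilde g}\,\Big[\frac f2\tilde R+\frac{3f_{\tilde X}^2}{4f}\,\phi_\mu\phi^{\mu\rho}\phi_{\rho\nu}\phi^\nu+f\tilde X-Q\,\tilde\Box\phi\Big]+S_m[f\tilde g],
\qquad Q_{\tilde X}=\frac f{\tilde X}.
\end{equation}
This is a quadratic class Ia theory of the conformal type found in \cite{ZGB}, with smooth single-valued functions. It has two tensor modes and one scalar mode. The physical metric is $g$, and we use the form \eqref{action} from now on.

\section{General analysis of the folded bounce}
\label{sec:general}

\subsection{A realization of the bounce}

For constants $\rho_c>0$ and $\beta>0$ we choose
\begin{equation}
\label{U}
U(\psi)=\rho_c\cos^{2+2\beta}\vartheta,\qquad
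\vartheta=\sqrt{\frac32}\,\frac{\psi}{1+\beta}\in\Big(-\frac\pi2,\frac\pi2\Big).
\end{equation}
The fold is at $\vartheta=0$. We abbreviate
\begin{equation}
s=\sin\vartheta,\qquad c=\cos\vartheta,\qquad \varrho=\rho_cc^{2\beta},\qquad M=\sqrt{2U}=c\sqrt{2\varrho},
\end{equation}
and note that
\begin{equation}
\label{ell}
\ell\equiv\frac{M'}M=-\sqrt{\frac32}\,\frac sc,\qquad \ell'=-\frac{3}{2(1+\beta)c^2}.
\end{equation}

We study Bianchi I metrics $ds^2=-dt^2+\sum_ia_i^2dx_i^2$, with $a^3=a_1a_2a_3$, $H=\dot a/a$ and $\dot a_i/a_i=H+\sigma_i$. The background matter is comoving, with density $\rho\ge0$ and isotropic pressure $p$. The total stress is then isotropic, so $\sigma_i\propto a^{-3}$. The shear density is $\rho_\sigma=\frac12\sum_i\sigma_i^2$, and flat FLRW is the case $\rho_\sigma=0$.

\subsection{Background dynamics}

We solve \eqref{e1} by $\dot\phi=M$. Equation \eqref{e3} expresses conservation of the shift charge:
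\begin{equation}
n\equiv\lambda M-\dot\psi\propto a^{-3}.
\end{equation}
Define the dimensionless variables
\begin{equation}
\nu=\frac nM,\qquad \eta=1-\nu,\qquad r=\frac{\rho+\rho_\sigma}{\varrho},\qquad \Pi=\frac{p+\rho_\sigma}{\varrho}.
\end{equation}
Since $\Box\phi=-M'\dot\psi-3HM$, equation \eqref{e2} becomes
\begin{equation}
\label{H}
3H=-\ell\,(M-n)=s\eta\sqrt{3\varrho}.
\end{equation}
From \eqref{e4}, the scalar has $\rho_\phi=(2\nu-1)U$ and $p_\phi=U-M\dot\psi$. The Friedmann equation $3H^2=\rho_\phi+\rho+\rho_\sigma$ therefore reads
\begin{equation}
\label{Fr}
r=\eta^2-c^2\nu^2=1-2\nu+s^2\nu^2 .
\end{equation}
The remaining Einstein equation is
\begin{equation}
\label{Ray}
2\dot H=M\dot\psi-\varrho\,(2\nu c^2+r+\Pi).
\end{equation}
Differentiating \eqref{H} gives $3\dot H=-(\ell^2+\eta\ell')M\dot\psi+3\varrho s^2\nu\eta$. Eliminating $\dot H$ and using \eqref{Fr}, we find
\begin{equation}
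\label{D}
\mathcal D\,M\dot\psi=\frac32\varrho\,(1-s^2\nu^2+\Pi),\qquad
\mathcal D\equiv\frac32+\ell^2+\eta\ell'=\frac{3(\beta+\nu)}{2(1+\beta)c^2}.
\end{equation}
Equivalently,
\begin{equation}
\label{sdot}
\dot\psi=\frac{1+\beta}2MJ,\qquad \dot s=\frac12\sqrt{3\varrho}\,c^2J,\qquad
J\equiv\frac{1-s^2\nu^2+\Pi}{\beta+\nu}.
\end{equation}

We call $0\le\nu<1$ the \emph{bouncing sector}. In it the charge is non-negative, and the universe contracts on the sheet $s<0$ and expands on the sheet $s>0$. The sector is invariant, because the sign of $n$ is conserved and $r\ge0$ in \eqref{Fr} excludes $\nu=1$. The same equation gives
\begin{equation}
\label{basic}
c\nu\le\eta,\qquad c=c\nu+c\eta\le2\eta,\qquad r\le\eta^2,\qquad r\le1-s^2\nu^2 .
\end{equation}

\begin{proposition}
\label{pr:bg}
Let $\rho$ be a smooth function of $a>0$, with $-\rho/3\le p\le w_+\rho$ for some constant $w_+\ge1$. Every solution in the bouncing sector exists for all $t$, has bounded curvature and bounces exactly once. The bounce occurs at the fold, when
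\begin{equation}
\label{bounce}
\rho+\rho_\sigma+\sqrt{2\rho_c}\;n=\rho_c .
\end{equation}
As $t\to\pm\infty$, both $(\rho_\phi-X)/H^2$ and $(p_\phi-X)/H^2$ tend to zero. If $\rho_\sigma\le n^2/200$, in particular in FLRW, the spacetime is causally geodesically complete.
\end{proposition}

\begin{proof}
We have $-r/3\le\Pi\le w_+r$, so \eqref{basic} implies
\begin{equation}
\label{Jbound}
\frac{2c^2}{3(1+\beta)}\le J\le\frac{1+w_+}{\beta}\,(1-s^2\nu^2).
\end{equation}
Hence $0<\dot s\le C(1-s^2)$ for a constant $C$, and $s$ cannot reach $\pm1$ in finite time. By \eqref{H}, $H$ is bounded. Thus $(a,s)$ stays in a compact subset of $(0,\infty)\times(-1,1)$ on finite time intervals, and the solution is global.

The lower bound in \eqref{Jbound} forces $s$ to run over all of $(-1,1)$. Since $H$ has the sign of $s$, there is exactly one bounce, and \eqref{bounce} is \eqref{Fr} at $s=0$. Equations \eqref{Ray}, \eqref{sdot} and \eqref{basic} bound $\dot H$, $\sigma_i$ and $\dot\sigma_i=-3H\sigma_i$. They therefore bound the Riemann tensor in the comoving frame.

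Next,
\[
\frac{X-\rho_\phi}{3H^2}=\frac{2c^2}{s^2\eta},\qquad
\frac{X-p_\phi}{3H^2}=\frac{(1+\beta)c^2J}{s^2\eta^2}.
\]
Both are $O(c)$ as $c\to0$, because $c\le2\eta$ and $1-s^2\nu^2\le c^2+2\eta$.

Finally, $\sigma_i^2\le\frac43\rho_\sigma$ and $n^2=2\varrho c^2\nu^2$. The bound on the shear thus gives $|\sigma_i|\le\frac15\eta\sqrt{\varrho/3}$, which is less than $|H|$ for $|s|>1/5$. Each $a_i$ is then bounded away from zero. Along a causal geodesic, $(dt/d\tau)^2=\epsilon+\sum_ik_i^2/a_i^2$ with constant $k_i$ and $\epsilon\in\{0,1\}$. This is bounded, so the affine parameter $\tau$ is unbounded in both directions.
\end{proof}

The Einstein equations thus approach those of general relativity with matter and a massless scalar at both ends. Moreover, any comoving amounts of matter, shear and non-negative charge, not all zero, occur in the sector. Indeed, the left side of \eqref{bounce} decreases from $\infty$ to $0$ as $a$ grows, so it determines $a_B$ and hence initial data at $s=0$.

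\subsection{Cosmological perturbations}

We first determine the propagation cones without assuming any symmetry.

\begin{proposition}
\label{pr:char}
On any smooth solution of \eqref{e1}--\eqref{e4}, including at the fold, the characteristic determinant factorizes. Its factors are the determinants of the Einstein and matter equations of general relativity, a transport factor $\phi^\mu k_\mu$, and $Z^{\mu\nu}k_\mu k_\nu$, where
\begin{align}
\label{Z}
Z^{\mu\nu}={}&\big[2U^2-U''W+(1-2\lambda)U'^2\big]g^{\mu\nu}+\big[4U+(1-\lambda)U''\big]\phi^\mu\phi^\nu\nonumber\\
&+2U''\phi^{(\mu}\psi^{\nu)}-2U'\phi^{\mu\nu}.
\end{align}
\end{proposition}

The proof is in Appendix \ref{app:char}. The transport factor propagates a constraint along the timelike vector $\phi^\mu$. Gravitons, gauge fields and canonical scalars are exactly luminal, and fluids keep their own sound speeds. Off the fold, $Z^{\mu\nu}/U'^2$ is the effective metric of kinetic gravity braiding \cite{KGB}. It is normalized to equal $-g^{\mu\nu}$ for a canonical scalar, so a positive time component means that there is no ghost.

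On our backgrounds, with comoving velocity $u^\mu$ and extrinsic curvature $K_{\mu\nu}$,
\[
\phi^\mu=-Mu^\mu,\quad \psi^\mu=-\dot\psi u^\mu,\quad
\phi_{\mu\nu}=M'\dot\psi\,u_\mu u_\nu-MK_{\mu\nu},\quad \lambda=\nu+\dot\psi/M .
\]
For a unit spatial vector $e$, write $K_{\mu\nu}e^\mu e^\nu=H+2\xi\sqrt{\varrho/3}$. Since the shear is traceless,
\begin{equation}
\label{xi}
\xi^2\le\rho_\sigma/\varrho .
\end{equation}
Insert these expressions in \eqref{Z}, with $U'=\ell M^2$ and $U''=(\ell'+2\ell^2)M^2$. The mixed components vanish, and
\begin{equation}
Z^{\mu\nu}u_\mu u_\nu=M^4\mathcal D,\qquad Z^{\mu\nu}e_\mu e_\nu=-M^4\mathcal Z ,
\end{equation}
where $\mathcal D$ is given by \eqref{D} and
\begin{align}
\label{calZ}
\mathcal Z&=-\frac12+(2\nu-1)\ell^2-\frac{\ell'\dot\psi+2\ell K_{\mu\nu}e^\mu e^\nu}{M}\nonumber\\
&=\frac1{2c^2}\Big(-1+4s^2\nu+\frac32J+4s\xi\Big).
\end{align}
Since $\mathcal D>0$, \emph{there is no ghost anywhere in the bouncing sector}.

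The squared sound speed in the direction $e$ is $c_s^2=\mathcal Z/\mathcal D$. We write
\begin{equation}
\label{cs}
c_s^2=\frac{(1+\beta)\,\mathcal A}{6(\beta+\nu)^2},\qquad
1-c_s^2=\frac{(1+\beta)\,\mathcal B}{6(\beta+\nu)^2}.
\end{equation}
Then
\begin{align}
\mathcal A&=3-2\beta-2\nu+s^2\nu(8\beta+5\nu)+3\Pi+8(\beta+\nu)s\xi \label{A1}\\
&=2(1-\beta)+(r+3\Pi)+4s^2\nu(2\beta+\nu)+8(\beta+\nu)s\xi, \label{A2}\\
\mathcal B&=3(w_\beta\eta^2-\Pi)+4(2\beta-1)\nu\eta+c^2\nu(8\beta+5\nu)-8(\beta+\nu)s\xi, \label{B}
\end{align}
with
\begin{equation}
w_\beta=\frac{2\beta(1+4\beta)}{3(1+\beta)}-1 .
\end{equation}
Equation \eqref{A2} follows from \eqref{A1} and \eqref{Fr}. To verify \eqref{B}, add it to \eqref{A1}. The sum is a quadratic in $\nu$ that agrees with $6(\beta+\nu)^2/(1+\beta)$ at $\nu=0$, at $\nu=1$ and in its leading coefficient.

In FLRW, the quadratic action confirms these results and shows that the fold is regular at finite wavelength too. Tensor modes have the action of general relativity. For the curvature perturbation $\zeta$, Appendix \ref{app:quad} gives the kinetic and gradient coefficients
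\begin{equation}
\label{GF}
\mathcal G=\frac{2\mathcal D}{\Gamma^2},\qquad
\mathcal F=\frac1a\frac{d}{dt}\Big(\frac a\Theta\Big)-1-\frac{\rho+p}{2\Theta^2}=\frac{2\mathcal Z}{\Gamma^2},
\end{equation}
where
\begin{equation}
\label{Theta}
\Gamma=1+\frac{\eta s^2}{c^2}\ge1,\qquad \frac1\Theta=\frac{s\sqrt{3/\varrho}}{1-\nu s^2}.
\end{equation}
The no-go theorem \cite{LMR,Kob} rests on the fact that $\mathcal F>0$ forces $1/\Theta$ to cross zero, which cannot happen when the Lagrangian is a smooth function of $X$. Here the crossing takes place at the fold. The constraints are solved by dividing by $\Gamma$, which is finite and never vanishes.

\section{Specific examples of stable subluminal bounces}
\label{sec:examples}

\subsection{Case 1: $\beta=7/8$}

Let the matter be a fluid of density $\rho_f(a)$ with $|p_f|\le\rho_f/3$, together with massless canonical scalars of density $\rho_\chi$. The fluid may be any mixture of dust and radiation.

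\begin{theorem}
\label{th:1}
Let $\beta=7/8$. Consider any solution in the bouncing sector, with any amount of fluid, such that at one time
\begin{equation}
\label{hyp}
\rho_\chi+\rho_\sigma\le8n^2,\qquad \rho_\sigma\le n^2/200 .
\end{equation}
It is a causally geodesically complete bounce without ghosts. At all times and in all directions,
\[
\frac2{11}<c_s<1 .
\]
\end{theorem}

\begin{proof}
All terms in \eqref{hyp} scale as $a^{-6}$, so \eqref{hyp} holds at all times. Proposition \ref{pr:bg} applies and $\mathcal D>0$. Put $h=(\rho_\chi+\rho_\sigma)/\varrho$. From $n^2=2\varrho c^2\nu^2$, \eqref{basic} and \eqref{xi},
\begin{equation}
\label{hb}
h\le16c^2\nu^2,\qquad h\le\eta^2,\qquad |\xi|\le c\nu/10 .
\end{equation}

\emph{Lower bound.} Here $c_s^2=20\mathcal A/(7+8\nu)^2$. Since $c^2\nu\le\min(\nu,\eta)\le\frac12$,
\[
(7+8\nu)|s\xi|\le\frac32|s|c\nu\le7s^2\nu+\frac9{112}c^2\nu\le7s^2\nu+\frac9{224}.
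\]
Also $r+3\Pi\ge0$. Therefore \eqref{A2} gives
\[
\mathcal A\ge\frac14-\frac9{224}+4s^2\nu^2>\frac15+4s^2\nu^2 .
\]
If $\nu\le\frac12$, this yields $c_s^2>4/121$. Otherwise set $x=2\nu-1\in(0,1)$. Then $r\ge0$ means $s^2\nu^2\ge x$, so
\[
c_s^2>\frac{4+80x}{(11+4x)^2}\ge\frac{4+80x}{121+104x}\ge\frac4{121}.
\]

\emph{Upper bound.} We have $w_\beta=2/5$ and $3\Pi\le r+2h=\eta^2-c^2\nu^2+2h$. By \eqref{basic},
\[
(7+8\nu)|s|c=|s|(15c\nu+7c\eta)\le\big(15+\tfrac72\big)\eta ,
\]
so the shear term in \eqref{B} is at most $2\nu\eta$ in magnitude. Hence
\[
\mathcal B\ge\frac15\eta^2+\nu\eta+c^2\nu(7+6\nu)-2h .
\]
This is positive if $h=0$. If $h>0$, then $\nu>0$. With $z=\nu/\eta$, the bounds \eqref{hb} give
\[
\mathcal B\ge\Big(\frac15+z\Big)\eta^2+\Big(13+\frac7z\Big)c^2\nu^2-2h
\ge h\Big(\frac15+\frac{13}{16}+z+\frac7{16z}-2\Big)>0,
\]
because $z+7/(16z)\ge\sqrt7/2>1$.
\end{proof}

For flat FLRW with dust and radiation, condition \eqref{hyp} is empty, so the theorem covers the \emph{entire} bouncing sector. This includes the single-field solution $\rho=0$, which is the setting of \cite{source}. On that solution $\nu=1/(1+c)$ and $\mathcal G=3(\beta+\nu)/(1+\beta)\in[11/5,3)$.

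If $n>0$ and $p_f\ge0$, the scalar also becomes canonical at both ends. Indeed, $\rho+\rho_\sigma$ is then bounded by a multiple of $n\le M$, so $r=O(c^{1-\beta})\to0$. It follows that $\nu\to1$ and $c_s\to1$, and in FLRW $\mathcal GH^2/X\to1$.

\subsection{Case 2: $\beta=7/6$}

A larger $\beta$ allows luminal scalars to dominate the bounce. Let $\Omega=\rho_B/\rho_c$. In FLRW, equation \eqref{Fr} gives $\Omega=1-2\nu_B\in[0,1]$.

\begin{theorem}
\label{th:2}
Let $\beta=7/6$, and let the matter have $\rho=\rho(a)$ with $0\le p\le\rho$. Every flat FLRW solution in the bouncing sector is a causally geodesically complete bounce without ghosts and with $c_s^2<1$. If $\Omega>1/3$, it is also stable, with $c_s^2\ge(\Omega-\frac13)/13$ at all times.
\end{theorem}

\begin{proof}
Proposition \ref{pr:bg} applies and $\mathcal D>0$. Since $w_\beta=121/117>1$ and $\Pi\le r\le\eta^2$, equation \eqref{B} gives $\mathcal B>0$.

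Charge conservation and $a\ge a_B$ imply $\nu c^{1+\beta}\le\nu_B$. Bernoulli's inequality gives
\[
c^{1+\beta}=(1-s^2)^{13/12}\ge1-\tfrac{13}{12}s^2\ge1-4\beta s^2 .
\]
As $\Pi\ge0$, equation \eqref{A1} yields
\[
\mathcal A\ge\frac23-2\nu(1-4\beta s^2)\ge\frac23-2\nu_B=\Omega-\frac13 .
\]
The coefficient of $\mathcal A$ in \eqref{cs} is at least $1/13$.
\end{proof}

If $\Omega\le1/3$, then $8n_B^2\ge16\rho_c/9$, so \eqref{hyp} holds in FLRW. Thus every mixture of dust, radiation and massless scalars, with every $\Omega\in[0,1]$, has a stable subluminal bounce in at least one of the two theories.

No single $\beta$ covers all these cases. At the bounce of the single-field solution $\mathcal A=2(1-\beta)$, which requires $\beta<1$. Stiff matter with $n=0$ requires $w_\beta\ge1$, and hence $\beta>1$.

\subsection{Case 3: vanishing charge}

For $n=\rho_\sigma=0$, equation \eqref{Fr} gives $\varrho=\rho$. With $w=p/\rho$, equations \eqref{H} and \eqref{A1} reduce to
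\begin{equation}
\label{n0}
3H^2=\rho\Big[1-\Big(\frac\rho{\rho_c}\Big)^{1/\beta}\Big],\qquad
c_s^2=\frac{(1+\beta)(3+3w-2\beta)}{6\beta^2}.
\end{equation}
For constant $w$, the sound speed is constant through the whole history.

For $\beta=1$, the first relation is the effective Friedmann equation of LQC \cite{LQC}, and
\begin{equation}
c_s^2=w+\frac13 .
\end{equation}
This covariant realization of the LQC background is stable and subluminal precisely for $-1/3<w<2/3$.

An ekpyrotic contraction, as used in \cite{source,An1}, is also available. Take any constant $w>1$, set $\beta=1+w$, and let the matter be a canonical scalar with $\dot\chi=\sqrt{(1+w)\rho}$. Equation \eqref{sdot} becomes $d\vartheta/d\chi=\kappa\cos\vartheta$, with $\kappa=\frac12\sqrt{3/(1+w)}$. Hence $c=1/\cosh\kappa\chi$, and the required potential $V=(\rho-p)/2$ and the sound speed are
\begin{equation}
V(\chi)=-\frac{(w-1)\rho_c}{2\cosh^{2+2w}\kappa\chi},\qquad
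c_s^2=\frac{2+w}{6(1+w)}\in\Big(\frac16,\frac14\Big).
\end{equation}
The equation for $\chi$ follows from energy conservation, since $\dot\chi\ne0$. This is an exact, complete, stable and subluminal ekpyrotic bounce for every $w>1$.

\section{Super-luminality}
\label{sec:super}

A model with luminal modes sits on the boundary of the allowed range of speeds, so an arbitrarily small change of background can make it superluminal. In our theory this does not happen.

\begin{proposition}
\label{pr:open}
Fix a compact time interval of any of the above solutions with $0<c_s^2<1$. The values of $(g_{\mu\nu},\psi,\psi_\mu,\lambda,\phi_\mu,\phi_{\mu\nu})$ on it have a neighbourhood with the following property. Any solution, without symmetry and with any matter allowed in Section \ref{sec:action}, has no ghost, no gradient instability and no superluminal mode wherever its fields take values in that neighbourhood.
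\end{proposition}

\begin{proof}
By Proposition \ref{pr:char}, all propagation cones other than that of $Z^{\mu\nu}$ are those of general relativity. The tensor \eqref{Z} depends continuously on the listed quantities. On the given solution it is Lorentzian, has a positive time component, and has its sound cone strictly inside the light cone. These conditions are open.
\end{proof}

We now show that this fails in every quadratic class Ia theory whose matter is minimally coupled to the DHOST metric. We use the quadratic action in equation (25) of \cite{MRV2}. In unitary gauge, with lapse $N=1+\alpha$, shift $N_i=\partial_i\omega$ and local scale factor $\hat a=ae^{\zeta+\Delta\alpha}$, its Lagrangian is
\begin{align}
\label{MRV}
a^3\Big[&-3\mathcal G_T\dot\zeta^2+\mathcal F_T\frac{(\partial\zeta)^2}{a^2}-2\Lambda\alpha\frac{\partial^2\zeta}{a^2}+\Sigma\alpha^2+6\Theta\alpha\dot\zeta
+2(\mathcal G_T\dot\zeta-\Theta\alpha)\frac{\partial^2\omega}{a^2}\Big].
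\end{align}
Here $\mathcal G_T$ and $\mathcal F_T$ are the tensor coefficients, and $\Lambda$ is the combination written $\mathcal G_T+\mathcal D\dot\pi+\mathcal F_T\Delta$ in \cite{MRV2}. The quantities $\mathcal G_T,\mathcal F_T,\Lambda,\Delta$ are smooth functions of $(\phi,X)$ alone, while $\Sigma$ and $\Theta$ are smooth functions of the background. Stability requires $\mathcal G_T,\mathcal F_T>0$ and, wherever $\Theta\ne0$,
\begin{equation}
\label{nogoineq}
\dot\Upsilon>a\mathcal F_T,\qquad \Upsilon\equiv a\mathcal G_T\Lambda/\Theta .
\end{equation}

We test the theory with two kinds of matter, both compatible with FLRW symmetry. One is a rolling massless scalar, as in \cite{MRV2}. The other is a triad of Maxwell fields $A^I=A(t)\,dx^I$, $I=1,2,3$.

\begin{theorem}
\label{th:nogo}
Consider a stable flat FLRW solution of a quadratic class Ia theory, defined for all $t$ with $\dot\phi\neq0$. Assume that $\int a\mathcal F_T\,dt$ diverges at both ends and that the zeros of $\Theta$ are isolated. Then there is a point $(\phi_*,X_*)$ of the solution, and one of the two kinds of matter, with the following property. Every flat FLRW background that contains a nonzero amount of this matter, has $\Theta\ne0$, and has $(\phi,X)$ close enough to $(\phi_*,X_*)$, has either a superluminal mode or a kinetic matrix that is not positive definite.
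\end{theorem}

\begin{proof}
First, $\Lambda$ vanishes at some time $t_*$, by the usual no-go argument \cite{LMR,Kob}. Suppose it does not, and take a maximal interval on which $\Theta\neq0$. There $\Upsilon$ increases and has no zero. At a finite endpoint $|\Upsilon|$ diverges because $\Theta\to0$. At an infinite endpoint it diverges by \eqref{nogoineq}. So $\Upsilon$ runs from $-\infty$ to $+\infty$, a contradiction.

Now add the matter, and let the perturbations depend on $(t,x^3)$. For the triad, consider perturbations invariant under simultaneous rotations and reflections of $(x^1,x^2)$ and $(A^1,A^2)$. By symmetry they form a closed sector. It contains the scalar metric perturbations, $\delta A^1_1=\delta A^2_2=q$, and $\delta F^3_{03}$. Maxwell's equations make $\hat aF^3_{03}/N$ constant, so the third field contributes only terms without derivatives. The first two fields have the Lagrangian
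\begin{equation}
\label{Lj}
\hat a^{\,j}\Big[\frac{(v+\dot q-N^3\partial_3q)^2}{N}-\frac N{\hat a^2}(\partial_3q)^2\Big]
\end{equation}
with $j=1$ and $v=\dot A$. A suitably normalized massless scalar, with background velocity $v$ and perturbation $q$, has the same Lagrangian with $j=3$.

The quadratic terms of \eqref{Lj} that contain $q$ are
\[
a^j\Big[\dot q^2-\frac{(\partial q)^2}{a^2}-2v(1-j\Delta)\alpha\dot q+2jv\zeta\dot q+2vq\frac{\partial^2\omega}{a^2}\Big].
\]
Adding \eqref{MRV} and varying $\omega$ gives $\Theta\alpha=\mathcal G_T\dot\zeta+a^{j-3}vq$. After substitution, the two-derivative terms define a kinetic matrix $\mathsf G$ and a gradient matrix $\mathsf F$ for $(\zeta,q)$, with
\[
\mathsf G_{qq}=\mathsf F_{qq}=a^j,\qquad
\mathsf G_{\zeta q}=-\frac{a^jv}{\Theta}\mathcal G_T(1-j\Delta),\qquad
\mathsf F_{\zeta q}=-\frac{a^jv}{\Theta}\Lambda .
\]
Whatever the $\zeta\zeta$ entries are,
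\begin{equation}
\det(\mathsf G-\mathsf F)=-\Big(\frac{a^jv\,\delta_j}{\Theta}\Big)^2,\qquad
\delta_j\equiv\Lambda-\mathcal G_T(1-j\Delta).
\end{equation}
If $v\delta_j\neq0$, then $\mathsf G-\mathsf F$ is indefinite. If also $\mathsf G$ is positive definite, then $\mathsf G^{-1}\mathsf F$ has an eigenvalue greater than one, which is a superluminal mode.

At $t_*$ we have $3\delta_1-\delta_3=2(\Lambda-\mathcal G_T)=-2\mathcal G_T\neq0$. So at least one $\delta_j$ is nonzero at $(\phi_*,X_*)$, and hence near that point.
\end{proof}

The case $j=3$ of this calculation is the result of \cite{MRV2}, whose exceptional subclass is $\delta_3\equiv0$. In that subclass $\delta_1=-\frac23\mathcal G_T$ at $t_*$. The bounces of \cite{An1,An2} therefore acquire a superluminal mode in an arbitrarily weak Maxwell triad. The theory \eqref{dhost} escapes Theorem \ref{th:nogo} because its matter couples to $f\tilde g$. In terms of that metric, its Lagrangian is not a single-valued function of $X$.

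\section{Conclusion and discussions}
\label{sec:concl}

We have given a two-parameter family of covariant theories in which the bounce is the passage of a braided scalar through a fold of its Lagrangian. The sound speed is the elementary function \eqref{cs}. This allowed us to prove completeness, stability and subluminality for whole families of solutions, where \cite{source} verified stability numerically for superluminal examples. The absence of superluminality persists under small changes of the background and of the matter content. By Theorem \ref{th:nogo}, minimally coupled class Ia bounces cannot share this property.

The results have definite limits. They concern the invariant sector $0\le\nu<1$, and we make no claim about negative charge or about the branch $\nu>1$. The bounce occurs for any shear, but we proved stability only for small shear. Our notion of stability excludes ghosts and gradient instabilities. It does not imply nonlinear stability, and it does not bound the growth of long-wavelength modes during contraction. The theory is defined for $0<X\le\rho_c$, and we have not determined its strong-coupling scale or shown that it has an ultraviolet completion. Finally, unlike \cite{An1,An2}, we have not fitted the primordial spectra. The exact ekpyrotic solution of Case 3 is a natural starting point for that, since adding an entropy field leaves Proposition \ref{pr:char} intact.

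\appendix

\section{Characteristics on an arbitrary background}
\label{app:char}

Here we prove Proposition \ref{pr:char} without dividing by $U'$. Apply $\Box$ to \eqref{e1}, and use \eqref{e3} together with
\[
\Box X=-\phi_{\mu\nu}\phi^{\mu\nu}-\phi^\mu\nabla_\mu\Box\phi-R_{\mu\nu}\phi^\mu\phi^\nu .
\]
Equations \eqref{e1} and \eqref{e4} give
\[
R_{\mu\nu}\phi^\mu\phi^\nu=2(1+\lambda)U^2+4UW+\mathcal T,\qquad
\mathcal T\equiv\big(T^m_{\mu\nu}-\tfrac12T^mg_{\mu\nu}\big)\phi^\mu\phi^\nu .
\]
With $E=\Box\phi-(1-\lambda)U'$, the result is
\begin{equation}
\label{transport}
\phi^\mu\nabla_\mu E+\lambda U'E+\mathcal C=0,
\end{equation}
where
\begin{equation}
\label{C}
\mathcal C=\phi_{\mu\nu}\phi^{\mu\nu}+2(1+\lambda)U^2+\big[4U+(1-\lambda)U''\big]W+U''\psi^\mu\psi_\mu+\lambda(1-\lambda)U'^2+\mathcal T .
\end{equation}
We may thus replace \eqref{e2} by $\mathcal C=0$. Equation \eqref{e2} becomes a constraint on initial data, propagated by \eqref{transport}.

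Impose harmonic gauge on the metric and Lorenz gauge on the gauge fields. To define the principal symbol of this mixed-order system, we assign Douglis--Nirenberg weights. At large wavenumber $k$ they amount to the following counting:
\begin{itemize}
\item $\delta\phi$ is of order $k^{-3}$;
\item $\delta g_{\mu\nu}$, $\delta\psi$, and the perturbations of matter scalars and gauge potentials are of order $k^{-2}$;
\item $\delta\lambda$ and the perturbations of fluid densities and velocities are of order $k^{-1}$.
\end{itemize}
The principal part of \eqref{e1} is then of order $k^{-2}$, that of $\mathcal C$ is of order $k^{-1}$, and those of all other equations are of order $k^0$.

The perturbation of the right side of \eqref{e4} is $O(k^{-1})$. So the principal part of the Einstein equations involves only the metric. The matter equations involve only the metric and matter. The symbol is therefore block triangular, and its first two diagonal blocks are those of general relativity.

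The last block acts on $(\delta\phi,\delta\psi,\delta\lambda)$ and comes from \eqref{e1}, \eqref{e3} and \eqref{C}. With $\partial_\mu\to k_\mu$ and $\varpi=\phi^\mu k_\mu$, it is
\begin{equation}
\begin{pmatrix}
\varpi&U'&0\\
0&k^\mu k_\mu&-\varpi\\
2\phi^{\mu\nu}k_\mu k_\nu&\mathcal C^\mu k_\mu&\mathcal C_\lambda
\end{pmatrix},
\end{equation}
where
\begin{align*}
\mathcal C^\mu&=\partial\mathcal C/\partial\psi_\mu=\big[4U+(1-\lambda)U''\big]\phi^\mu+2U''\psi^\mu,\\
\mathcal C_\lambda&=\partial\mathcal C/\partial\lambda=2U^2-U''W+(1-2\lambda)U'^2 .
\end{align*}
Its determinant is
\[
\varpi\big(\mathcal C_\lambda k^\mu k_\mu+\varpi\,\mathcal C^\mu k_\mu-2U'\phi^{\mu\nu}k_\mu k_\nu\big)=\varpi\,Z^{\mu\nu}k_\mu k_\nu ,
\]
which proves the proposition.

To fix the overall sign, let $U'\neq0$ and solve \eqref{e1} and \eqref{e2} for $\psi$ and $\lambda$. The calculation above, done without imposing \eqref{e3}, shows that the Euler--Lagrange expression of $\phi$ is
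\[
\nabla_\mu(\lambda\phi^\mu)-\Box\psi=\mathcal C/U'
\]
once the Ricci tensor is eliminated. At leading order $\delta\psi=-\phi^\mu\partial_\mu\delta\phi/U'$ and $\delta\lambda=-\Box\delta\phi/U'$. The principal part acting on $\delta\phi$ is therefore $-U'^{-2}Z^{\mu\nu}\partial_\mu\partial_\nu\delta\phi$, to be compared with $\Box\delta\phi$ for a canonical scalar.

\section{Quadratic action of cosmological perturbations}
\label{app:quad}

In unitary gauge, $\delta\phi=0$, the constraint \eqref{e1} fixes the lapse to be $N=\dot\phi/M(\psi)$. Define $b(\psi)$ by $b'=M$. This is a regular variable at the fold. After an integration by parts, the gravitational Lagrangian is
\begin{equation}
N\sqrt\gamma\,\Big[\frac12\big({}^{(3)}\!R+K_{ij}K^{ij}-K^2\big)+U+bK\Big],
\end{equation}
where $\gamma_{ij}$ is the spatial metric. The last two terms involve only its determinant, so the tensor action is that of general relativity.

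For scalar modes take $\gamma_{ij}=a^2e^{2\zeta}\delta_{ij}$ and $N_i=\partial_i\omega$. With $\mu=\ell/M$, the lapse is $N=1+\alpha+\alpha_2+\dots$, where
\[
\alpha=-\mu\,\delta b,\qquad \alpha_2=\Big(\mu^2-\frac{\ell'}{2M^2}\Big)\delta b^2 .
\]
Terms proportional to $\zeta^2$ and $\zeta\,\delta b$ cancel by the background equations. The remaining contributions to $\mathcal L_2/a^3$ are as follows.
\begin{itemize}
\item The Einstein--Hilbert term gives
\[
-3(\dot\zeta-H\alpha)^2+2(\dot\zeta-H\alpha)\frac{\partial^2\omega}{a^2}+\frac{(\partial\zeta)^2-2\alpha\,\partial^2\zeta}{a^2}.
\]
\item The term $bK$ gives $\delta b\,(3\dot\zeta-\partial^2\omega/a^2)$.
\item The term $NU$ gives $\frac14\ell'\delta b^2$.
\item The second-order lapse in the Einstein--Hilbert and matter terms gives $(3H^2-\rho)\alpha_2=(2\nu-1)U\alpha_2$.
\end{itemize}
Put
\[
y=H\alpha+\tfrac12\delta b=\tfrac12\Gamma\,\delta b,\qquad \Gamma=1-2\mu H .
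\]
Then $\alpha=y/\Theta$ with $1/\Theta=-2\mu/\Gamma$. Since $3\mu H=-\eta\ell^2$, these definitions agree with \eqref{Theta}, and the contributions sum to
\begin{equation}
-3(\dot\zeta-y)^2+\frac{2\mathcal D}{\Gamma^2}y^2+2(\dot\zeta-y)\frac{\partial^2\omega}{a^2}+\frac{(\partial\zeta)^2}{a^2}-\frac{2y}{\Theta}\frac{\partial^2\zeta}{a^2}.
\end{equation}

Describe each matter component by a Lagrangian $P(\chi,Y)$, with $Y=-\frac12(\nabla\chi)^2$, $P_Y>0$ and sound speed $c_m>0$. This covers canonical scalars and irrotational barotropic fluids with nonzero sound speed. Each component adds
\[
\frac{P_Y}2\Big[\frac{(\delta\dot\chi-\dot\chi\alpha)^2}{c_m^2}-\frac{(\partial\delta\chi)^2}{a^2}\Big]+P_Y\dot\chi\,\delta\chi\frac{\partial^2\omega}{a^2},
\]
together with terms in which $\delta\chi$ multiplies $\dot\zeta$, $\alpha$ or $\delta\chi$. Varying $\omega$ gives
\[
y=\dot\zeta+\frac12\sum P_Y\dot\chi\,\delta\chi .
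\]
Substitute this, integrate by parts, and set $\varphi=\delta\chi-\dot\chi\zeta/\Theta$. The result is
\begin{equation}
\mathcal L_2=a^3\Big[\mathcal G\dot\zeta^2-\mathcal F\frac{(\partial\zeta)^2}{a^2}+\sum\frac{P_Y}2\Big(\frac{\dot\varphi^2}{c_m^2}-\frac{(\partial\varphi)^2}{a^2}\Big)+\dots\Big],
\end{equation}
with $\mathcal G$ and the first form of $\mathcal F$ as in \eqref{GF}. The omitted terms have fewer than two derivatives. All coefficients are smooth at the fold, because $\Theta$ enters only through $1/\Theta$.

For the second form of $\mathcal F$, use $\Theta=H-1/(2\mu)$ and \eqref{Ray} off the fold:
\[
\frac{\Gamma^2}2\mathcal F=2\mu^2\Theta^2\mathcal F=\mu^2(2\nu U-M\dot\psi)-\dot\mu+\mu H-\frac12 .
\]
Since $\ell'\dot\psi/M=\dot\mu+\mu^2M\dot\psi$ and $3\mu H=-\eta\ell^2$, the right side equals $\mathcal Z$ of \eqref{calZ}. The identity extends to the fold by continuity.

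\begin{thebibliography}{99}
\bibitem{BGV} A.~Borde, A.~H.~Guth and A.~Vilenkin, arXiv:gr-qc/0110012.
\bibitem{review} R.~Brandenberger and P.~Peter, arXiv:1603.05834.
\bibitem{ekp} J.~Khoury, B.~A.~Ovrut, P.~J.~Steinhardt and N.~Turok, arXiv:hep-th/0103239.
\bibitem{LQC} A.~Ashtekar and P.~Singh, arXiv:1108.0893.
\bibitem{CM} A.~H.~Chamseddine and V.~Mukhanov, arXiv:1612.05860.
\bibitem{LLNW} D.~Langlois, H.~Liu, K.~Noui and E.~Wilson-Ewing, arXiv:1703.10812.
\bibitem{KGB} C.~Deffayet, O.~Pujol\`as, I.~Sawicki and A.~Vikman, arXiv:1008.0048.
\bibitem{Qiu} T.~Qiu, J.~Evslin, Y.-F.~Cai, M.~Li and X.~Zhang, arXiv:1108.0593.
\bibitem{Gbounce} D.~A.~Easson, I.~Sawicki and A.~Vikman, arXiv:1109.1047.
\bibitem{CEB} Y.-F.~Cai, D.~A.~Easson and R.~Brandenberger, arXiv:1206.2382.
\bibitem{FGH} H.~Firouzjahi, M.~A.~Gorji and S.~A.~Hosseini Mansoori, arXiv:1703.02923.
\bibitem{GHF} M.~A.~Gorji, S.~A.~Hosseini Mansoori and H.~Firouzjahi, arXiv:1709.09988.
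\bibitem{LMR} M.~Libanov, S.~Mironov and V.~Rubakov, arXiv:1605.05992.
\bibitem{Kob} T.~Kobayashi, arXiv:1606.05831.
\bibitem{APR} Y.~Ageeva, P.~Petrov and V.~Rubakov, arXiv:2104.13412.
\bibitem{EFT1} Y.~Cai, Y.~Wan, H.-G.~Li, T.~Qiu and Y.-S.~Piao, arXiv:1610.03400.
\bibitem{EFT2} P.~Creminelli, D.~Pirtskhalava, L.~Santoni and E.~Trincherini, arXiv:1610.04207.
\bibitem{CaiPiao} Y.~Cai and Y.-S.~Piao, arXiv:1705.03401.
\bibitem{Kolevatov} R.~Kolevatov, S.~Mironov, N.~Sukhov and V.~Volkova, arXiv:1705.06626.
\bibitem{YePiao} G.~Ye and Y.-S.~Piao, arXiv:1901.02202.
\bibitem{LN} D.~Langlois and K.~Noui, arXiv:1510.06930.
\bibitem{source} A.~Ilyas, M.~Zhu, Y.~Zheng, Y.-F.~Cai and E.~N.~Saridakis, \emph{DHOST Bounce}, JCAP 09 (2020) 002, arXiv:2002.08269.
\bibitem{Adams} A.~Adams, N.~Arkani-Hamed, S.~Dubovsky, A.~Nicolis and R.~Rattazzi, arXiv:hep-th/0602178.
\bibitem{Matter} D.~A.~Easson, I.~Sawicki and A.~Vikman, arXiv:1304.3903.
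\bibitem{MRV1} S.~Mironov, V.~Rubakov and V.~Volkova, \emph{Subluminal cosmological bounce beyond Horndeski}, JCAP 05 (2020) 024, arXiv:1910.07019.
\bibitem{MRV2} S.~Mironov, V.~Rubakov and V.~Volkova, \emph{Superluminality in DHOST theory with extra scalar}, JHEP 04 (2021) 035, arXiv:2011.14912.
\bibitem{An1} O.~S.~An, J.~U~Kang, Y.~J.~Kim, U.~R.~Mun and U.~G.~Ri, \emph{Fully viable DHOST bounce with extra scalar}, JHEP 05 (2025) 005, arXiv:2501.09985.
\bibitem{An2} O.~S.~An, K.~Hong, J.~U~Kang and U.~R.~Mun, arXiv:2606.03302.
\bibitem{cusc} S.~S.~Boruah, H.~J.~Kim, M.~Rouben and G.~Geshnizjani, arXiv:1802.06818.
\bibitem{AG} N.~Afshordi and K.~Giesel, arXiv:2609.35222.
\bibitem{Nilsson} N.~A.~Nilsson, \emph{A Stable Vector Bounce}, arXiv:2611.19402.
\bibitem{LSV} E.~A.~Lim, I.~Sawicki and A.~Vikman, arXiv:1003.5751.
\bibitem{MV} L.~Mirzagholi and A.~Vikman, arXiv:1412.7136.
\bibitem{BCS} S.~Banerjee, Y.-F.~Cai and E.~N.~Saridakis, arXiv:1808.01170.
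\bibitem{MVolk} S.~Mironov and V.~Volkova, arXiv:2204.05889.
\bibitem{ZGB} M.~Zumalac\'arregui and J.~Garc\'ia-Bellido, arXiv:1308.4685.
\end{thebibliography}

\end{document}
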